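\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Lb}{\bar L}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title{The One-Pair Cross Section in Ultrarelativistic\\
Nuclear Collisions through the Constant Term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article completes the high-energy expansion of the cross section for producing exactly $n$ $\mathrm{e^+e^-}$ pairs in the field of two colliding nuclei. For each fixed $n\ge1$, all terms which survive at infinite energy are derived, to all orders in both charges, from real-photon cross sections alone. With $L=\ln(\gamma_1\gamma_2)$, the unitarity correction grows as $L\ln^2L$, and the multiple-pair cross sections tend to a universal $1/n(n-1)$ law.
\end{abstract}

\section{Introduction}

A fast nucleus is an intense source of quasi-real photons, and the most frequent inelastic process at a heavy-ion collider is the production of $\mathrm{e^+e^-}$ pairs. The summary of the conference PHOTON 2001~\cite{summary} gives the cross section for one pair as $\sigma_1=\sigma_{\rm Born}+\sigma_{\rm Coul}+\sigma_{\rm unit}$. The first term is Racah's~\cite{racah},
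\begin{equation}
\sigma_{\rm Born}=\sigma_0\left[L^3-2.198L^2+3.821L-1.632\right],\qquad
\sigma_0=\frac{28\,a_1^2a_2^2}{27\pi m^2},
\label{racah}
\end{equation}
where $a_i=Z_i\alpha$, $m$ is the electron mass and $\gamma_i$ are the Lorentz factors of the nuclei. The Coulomb and unitarity corrections are quoted there in the leading logarithmic approximation of Lee, Milstein and Serbo~\cite{lms}, see also~\cite{iss,lm01}.

Both corrections have been improved since. The sum $\sigma_T=\sigma_{\rm Born}+\sigma_{\rm Coul}=\sum_n n\sigma_n$ is known through the term linear in $L$~\cite{lm09}. Its constant term is not known, since it involves slow pairs made by a virtual photon in a strong Coulomb field. The unitarity correction and the $n$-pair cross sections $\sigma_n$ are obtained numerically, from a Poisson distribution whose mean $W(b)$ is partly fitted~\cite{lm07,jhs}. For light nuclei this gives $\sigma_{\rm unit}\propto L^2$ and $\sigma_n\propto L^n$. At large impact parameter $b$ only the leading logarithms of $W(b)$ are known analytically~\cite{lms,lm07,jhs}.

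In this article we take $L\to\infty$ at arbitrary fixed charges $0<a_i<1$ and obtain:
\begin{itemize}
\item $W(b)$ for $mb\gg1$ with all logarithms and constants, Eq.~(\ref{W});
\item $\sigma_1$ and every $\sigma_n$ up to a remainder which vanishes at infinite energy, Eq.~(\ref{main}), which is the main result;
\item closed expressions for the large-$L$ behaviour of $\sigma_{\rm unit}$ and $\sigma_n$, Eqs.~(\ref{unit}) and (\ref{multi}).
\end{itemize}
The unknown constant in $\sigma_T$ is not needed. It comes from $b\sim1/m$, where the number of pairs grows with $L$, so that such collisions drop out of every $\sigma_n$.

\section{Theoretical Framework}

As in the work quoted above, the nuclei are classical sources moving on straight lines, and the interaction between the leptons is neglected. We count electrons in the continuum. Throughout, $x=mb$, $Y=L+\ln4$, and $C$ is Euler's constant. Implied constants may depend on the charges and on $n$.

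Let $M$ be the retarded amplitude from negative-energy to positive-energy states, and let $p_i\in[0,1]$ be the eigenvalues of $MM^\dagger$. The probabilities $P_n(b)$ of $n$ pairs are generated by a determinant~\cite{bgmp,aste},
\[
\sum_nP_n\xi^n=\prod_i\left[1+(\xi-1)p_i\right].
\]
We write $W=\sum_ip_i$ for the mean and $V=\sum_ip_i^2$.

The Poisson law is not assumed. Its error is bounded in the manner of Le Cam~\cite{lecam}. On the circle $|\xi|=1/2$ both $1+(\xi-1)p$ and $e^{(\xi-1)p}$ have modulus at most $e^{-p/2}$, and they differ by at most $9p^2/8$. Replacing the factors one at a time and using Cauchy's inequality gives
\begin{equation}
P_n\le2^ne^{-W/2},\qquad
\left|P_n-\frac{W^n}{n!}e^{-W}\right|\le2^{n+1}\,V e^{-W/2}.
\label{poisson}
\end{equation}

At a distance $R\gg1/m$ the field of a nucleus acts as a flux of real photons, polarized along $\mathbf R$~\cite{epa}. Their number per unit area and per unit of $\ln\omega$ is
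\[
n(\omega,R)=\frac{Z^2\alpha}{\pi^2R^2}\,\varphi(\omega R/\gamma),\qquad \varphi(\nu)=\nu^2K_1^2(\nu).
\]
We need the Mellin transform
\begin{align}
\tilde\varphi(j)&=\int_0^\infty\dd\nu\,\nu^{j-1}\varphi(\nu)
=\frac{2^j(1+j/2)\,\Gamma^4(1+j/2)}{j\,(1+j)\,\Gamma(1+j)}\nonumber\\
&=\frac1j\exp\left[cj+\tfrac38j^2+c_3j^3+\dots\right],\qquad c=\ln2-C-\tfrac12 .
\label{flux}
\end{align}
The coefficient $c_3$ will cancel.

\section{Real-Photon Cross Sections}

\subsection{Cross Section $\sigma_{\gamma\gamma}$}

Put $r=4m^2/s$, $v=\sqrt{1-r}$ and $\Lambda=\ln[(1+v)/(1-v)]$. For linear polarizations at a relative angle $\vartheta$ the Breit--Wheeler cross section is $\bar\sigma+\tau\cos2\vartheta$, where~\cite{epa,budnev}
\[
\bar\sigma=\frac{\pi\alpha^2r}{m^2}\left[\Big(1+r-\frac{r^2}2\Big)\Lambda-(1+r)v\right],\qquad
\tau=-\frac{\pi\alpha^2r^2}{2m^2}\left[\frac r2\Lambda+v\right].
\]
All moments follow from the Euler beta function $b_k=\mathrm B(k,\tfrac12)$:
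\begin{equation}
\int_0^1\dd r\,r^{k-1}\Lambda=\frac{b_k}k,\qquad
\int_0^1\dd r\,r^{k-1}v=\frac{b_k}{2k+1},\qquad
b_{k+1}=\frac{2k\,b_k}{2k+1}.
\label{beta}
\end{equation}
Let a hat denote $\int(\dd s/s)(s/m^2)^{-j}$. Using $4^{-j}b_{j+1}=2\Gamma^2(1+j)/\Gamma(2+2j)$ we find
\begin{equation}
\left\{\hat{\bar\sigma},\ \hat\tau\right\}
=\frac{2\pi\alpha^2}{m^2}\,\frac{\Gamma^2(1+j)}{\Gamma(2+2j)(j+3)(2j+3)}
\left\{\frac{j^3+9j^2+20j+14}{(j+1)(j+2)},\ -(j+1)\right\}.
\label{bw}
\end{equation}
In particular $\hat{\bar\sigma}(0)=14\pi\alpha^2/9m^2$.

\subsection{Cross Section $\sigma_{\gamma Z}$}

The cross section for pair photoproduction on a nucleus is known exactly in $a=Z\alpha$ at all energies, as a partial-wave series~\cite{omo}. We write it as
\begin{gather*}
\sigma_{\gamma Z}(\omega)=\frac{28\,\alpha a^2}{9m^2}\,S(t),\qquad t=\ln\frac{2\omega}m-\mu,\\
\mu=\frac{109}{42}+f,\qquad f=\mathrm{Re}\,\psi(1+ia)+C .
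\end{gather*}
At high energy $S(t)=t+O(m/\omega)$~\cite{dbm,lms04}. Besides $f$, only two moments of the deviation from this asymptote will enter. With $t_+=\max(t,0)$ they are
\begin{equation}
d=\int_{-\infty}^\infty\dd t\,[S(t)-t_+],\qquad
g=-\int_{-\infty}^\infty\dd t\,t\,[S(t)-t_+].
\label{dg}
\end{equation}
The transform $\hat S(j)=\int\dd t\,e^{-jt}S(t)$ continues to $\mathrm{Re}\,j>-1$, where its only singularity is at the origin:
\begin{equation}
\hat S(j)=j^{-2}+d+gj+O(j^2).
\label{Shat}
\end{equation}

\noindent$\bullet$ Born values

In lowest order the Coulomb photon has transverse momentum $\mathbf k$, longitudinal momentum $\kappa$ and virtuality $Q^2=k^2+\kappa^2$, with $s+Q^2=2\omega\kappa$. Contracting the $\gamma^*\gamma$ tensor with the static current gives
\[
\sigma_{\gamma Z}=\frac{Z^2\alpha}{\pi^2}\int_0^\infty\frac{\dd\kappa}\kappa\int\dd^2k\,\frac{k^2\sigma^*_T+Q^2\sigma^*_L}{Q^4}.
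\]
With $z=Q^2/(s+Q^2)$ and $\bar z=1-z$, the QED structure functions of the photon~\cite{budnev} give
\begin{align*}
\sigma^*_T+\sigma^*_L&=\frac{\pi\alpha^2r\bar z}{m^2}\Big\{v\big[8z\bar z-1-r\bar z^2\big]
+\Lambda\big[1-2z\bar z+r\bar z(1-3z)-\tfrac12r^2\bar z^2\big]\Big\},\\
\sigma^*_L&=\frac{4\pi\alpha^2rz\bar z^2}{m^2}\Big(v-\frac r2\Lambda\Big).
\end{align*}
Put $h=j/2$ and integrate first over $\kappa/Q$. Then
\begin{align}
\int\frac{\dd\omega}\omega\Big(\frac m{2\omega}\Big)^j\sigma_{\gamma Z}
&=\frac{Z^2\alpha}\pi\int_0^1\frac{\dd z}z\int_0^1\frac{\dd r}r\Big(\frac{z\bar zr}4\Big)^h\,
\frac{2(\sigma^*_T+\sigma^*_L)+j\sigma^*_L}{j(j+2)}\nonumber\\
&=\frac{\alpha a^2}{m^2}\,\frac{\Gamma^4(1+h)}{\Gamma^2(2+2h)}\,
\frac{4h^3+13h^2+15h+7}{h^2(h+1)^2(2h+3)^2}.
\label{bh}
\end{align}
Here we used Eq.~(\ref{beta}) and beta integrals in $z$. The two terms of the integrand contribute $2h^3+11h^2+15h+7$ and $2h^2(h+1)$ to the numerator.

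The double pole at $j=0$ returns the Bethe--Heitler constant $109/42$. The next two coefficients of the expansion are
\begin{equation}
d_{\rm B}=\frac{4415}{3528}-\frac{\pi^2}{12}=0.4290,\qquad
g_{\rm B}=\frac{\zeta(3)}2-\frac{251}{324}-\frac{11}{686}=-0.1897 .
\label{dgB}
\end{equation}

\noindent$\bullet$ Finite charge

Let $\sigma_C$ be the Coulomb correction to $\sigma_{\gamma Z}$. Lee and Milstein~\cite{lm09} evaluated
\[
G=2\int_{2m}^\infty\frac{\dd\omega}\omega\left[\frac{\sigma_C(\omega)}{\sigma_C(\infty)}-1\right],
\]
which runs from $-6.6$ at $Z=1$ to $-6.14$ at $Z=100$. Substitution in Eq.~(\ref{dg}) gives
\begin{equation}
d=d_{\rm B}-f\left(\frac{109}{42}-\ln4+\frac G2\right)-\frac{f^2}2 .
\label{dG}
\end{equation}
The constant $g$ is the next logarithmic moment of the same cross section. We leave it as the integral (\ref{dg}).

\section{Pair Production at Large Impact Parameter}

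\subsection{Mean Multiplicity}

A pair is created within about $1/m$ of a point whose transverse distances from the nuclei are $R_1$ and $R_2$. For $x\gg1$ there are three regions. If $R_1\ll b$, a real photon from nucleus 2 converts in the exact field of nucleus 1. The region $R_2\ll b$ is analogous. If both distances are much larger than $1/m$, two real photons collide.

Refs.~\cite{lms,jhs} used this picture to logarithmic accuracy. We add the three contributions in full and subtract their two overlaps:
\begin{align}
W_\infty={}&\int\frac{\dd\omega}\omega\Big[n_2(\omega,b)\,\sigma_{\gamma Z_1}(\omega)+n_1(\omega,b)\,\sigma_{\gamma Z_2}(\omega)\Big]\nonumber\\
&+\int\dd^2R\,\frac{\dd\omega_1}{\omega_1}\frac{\dd\omega_2}{\omega_2}
\Big[n_1(\omega_1,R_1)\,n_2(\omega_2,R_2)\,(\bar\sigma+\tau\cos2\vartheta)\nonumber\\
&\qquad-n_1(\omega_1,R_1)\,n_2(\omega_2,b)\,\bar\sigma-n_1(\omega_1,b)\,n_2(\omega_2,R_2)\,\bar\sigma\Big].
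\label{regions}
\end{align}
In the first line each flux is taken in the rest frame of the other nucleus, with Lorentz factor $2\gamma_1\gamma_2$. In the remainder $s=4\omega_1\omega_2$, and $\vartheta$ is the angle between $\mathbf R_1$ and $\mathbf R_2$. Near each nucleus the azimuth is integrated first.

We insert the inverse transforms of Eq.~(\ref{bw}), with $0<\mathrm{Re}\,j<1$. The two frequency integrals give $e^{jY}\tilde\varphi^2(j)(m^2R_1R_2)^{-j}$. The subtracted terms are then pure powers of $R_1$ or $R_2$. They continue the $R$ integral analytically from $-1<\mathrm{Re}\,j<0$, where it converges without subtraction. The beta integral in the complex plane gives
\[
\int\frac{\dd^2R\ \{1,\ \cos2\vartheta\}}{(R_1R_2)^{2+j}}
=-\frac{4\pi}{j\,b^{2+2j}}\,\frac{\Gamma^2(1-j/2)\,\Gamma(1+j)}{\Gamma^2(1+j/2)\,\Gamma(1-j)}
\left\{1,\ \frac{j^2}{(j+2)^2}\right\}.
\]
With $N=28a_1^2a_2^2/9\pi^2$, Eq.~(\ref{regions}) becomes a single contour integral,
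\begin{equation}
W_\infty=\frac N{x^2}\int\frac{\dd j}{2\pi i}\left[\tilde\varphi\sum_{i=1,2}\hat S_i\,e^{j(Y-\ln x-\mu_i)}
-\frac2j\,\tilde\varphi^2\,\Phi\,e^{j(Y-2\ln x)}\right],
\label{MB}
\end{equation}
where
\[
\Phi(j)=\frac{9\,(9j^3+37j^2+54j+28)}{7(j+1)(j+2)^2(j+3)(2j+3)}\,
\frac{\Gamma^3(1+j)\,\Gamma^2(1-j/2)}{\Gamma(2+2j)\,\Gamma(1-j)\,\Gamma^2(1+j/2)} .
\]
Near the origin $\ln\Phi=-\frac{43}{14}j+\beta_2j^2+\beta_3j^3+\dots$, with
\begin{equation}
\beta_2=\frac{8783}{3528}-\frac{\pi^2}6,\qquad \beta_3=\frac32\zeta(3)-\frac{9355}{3087}.
\end{equation}

For $x^2\ll\gamma_1\gamma_2$ we move the contour to the left. The next singularity after $j=0$ lies at $j=-1$, and it is suppressed by $x^2/\gamma_1\gamma_2$ up to logarithms. The residue at the origin is simplest in the variables
\begin{equation}
\Lb=L+\ln4-\frac{89}{42}-f_1-f_2,\qquad
\lambda=\ln\frac x2+C+\frac{41}{42}-\frac{f_1+f_2}2 .
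\label{vars}
\end{equation}
Put $\delta=(f_1-f_2)/2$. The total coefficients of $j$ in the three exponents, including those from Eq.~(\ref{flux}) and from $\ln\Phi$, are
\[
T_{1,2}=\Lb-\lambda\mp\delta,\qquad T_0=\Lb-2\lambda .
\]
The residue in Eq.~(\ref{MB}) is therefore
\[
\sum_{i=1,2}\Big[\frac{T_i^2}2+\frac38+d_i\Big]-\Big[T_0^2+\frac32+2\beta_2\Big].
\]

We also need $\sigma_>$, the integral of $W_\infty$ over all impact parameters beyond $b$. This integration multiplies the two terms of Eq.~(\ref{MB}) by $1/j$ and $1/(2j)$, and replaces $N/x^2$ by $2\pi N/m^2=6\sigma_0$. The residue is now
\[
\sum_{i=1,2}\Big[\frac{T_i^3}6+\Big(\frac38+d_i\Big)T_i+g_i+c_3\Big]
-\Big[\frac{T_0^3}6+\Big(\frac34+\beta_2\Big)T_0+2c_3+\beta_3\Big].
\]
Collecting terms, we obtain for $1\ll x\ll\sqrt{\gamma_1\gamma_2}$
\begin{align}
W_\infty&=\frac{28\,a_1^2a_2^2}{9\pi^2x^2}\left[2\Lb\lambda-3\lambda^2+k_0\right],\label{W}\\
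\sigma_>(\lambda)&=\sigma_0\left[\Lb^3+6\Lb\,(k_1-\lambda^2)+6\lambda^3-6k_0\lambda+6k_2\right],\label{outer}
\end{align}
with the constants
\begin{equation}
\begin{gathered}
k_1=\delta^2+d_1+d_2-\beta_2,\qquad k_0=k_1-\beta_2-\tfrac34,\\
k_2=g_1+g_2-\delta(d_1-d_2)-\beta_3 .
\end{gathered}
\label{ks}
\end{equation}
In the Born limit
\[
k_0=\frac{\pi^2}6-\frac{271}{84},\qquad k_1=\frac{47}{3528},\qquad k_2=\frac{80515}{55566}-\frac{\zeta(3)}2 .
\]

\subsection{Comparison with Earlier Calculations}

The double logarithms in Eq.~(\ref{W}) are those of Ref.~\cite{lms}. Any fixed disc contributes only $O(L)$ to $\sigma_T$, so Eq.~(\ref{outer}) implies $\sigma_T=\sigma_0\Lb^3+O(L)$. The coefficient of $\sigma_0L^2$ is then
\[
3\left(\ln4-\tfrac{89}{42}\right)-3(f_1+f_2)=-2.198-3(f_1+f_2),
\]
in agreement with Eq.~(\ref{racah}) and with the leading Coulomb correction~\cite{iss}.

The new constants can be tested against published numerical results. In Ref.~\cite{jhs} the Born multiplicity is tabulated in the form $a_1^2a_2^2[A(x)L-B(x)]$. Table~\ref{tab} compares these values with Eq.~(\ref{W}), which has no free parameter.

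The charge dependence is tested by Ref.~\cite{lm07}, where one lead nucleus is treated exactly and the other in lowest order. For the coefficient of $a_1^2a_2^2L/x^2$ that paper finds $1.89$ at $x=10$ and $3.33$ at $x=100$. Equation~(\ref{W}) gives $1.89$ and $3.34$.

\begin{table}[h]
\caption{Born multiplicity from Eq.~(\ref{W}) and from the numerical results of Ref.~\cite{jhs}.\label{tab}}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$x$ & $A$, Eq.~(\ref{W}) & $A$, Ref.~\cite{jhs} & $B$, Eq.~(\ref{W}) & $B$, Ref.~\cite{jhs}\\\hline
2 & 0.2448 & 0.2323 & 0.8745 & 0.8581\\
3 & 0.1372 & 0.1331 & 0.5591 & 0.5431\\
5 & 0.06228 & 0.06191 & 0.2963 & 0.2956\\
7 & 0.03610 & 0.03606 & 0.1886 & 0.1903\\
10 & 0.01994 & 0.01965 & 0.1142 & 0.1132\\\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Power Corrections and Correlations}

Section~5 uses three estimates. With a fixed power $p$ and a constant $D$ which depends only on the charges, they read
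\begin{align}
x\gg1:\quad&|W-W_\infty|+V\lesssim L\,(\ln x)^p/x^4,\label{ra}\\
L^{1/4}\le x\le L:\quad&W-W_\infty=L\,[D\ln x+O(1)]/x^4,\qquad V\lesssim L/x^4,\label{rb}\\
x\le L^{1/4}:\quad&W\gtrsim\sqrt L .\label{rc}
\end{align}
We obtain them by the usual power counting of an expansion by regions.

\medskip\noindent$\bullet$ Accuracy of the photon fluxes

Equation~(\ref{regions}) keeps the field of the nearer nucleus exactly. The other nucleus is at least $b/2$ away, so its photons have virtuality $\lesssim1/b^2$ and its field varies on the scale $b$. Terms of first order in this variation cancel in the azimuthal integral. The neglected terms are thus smaller by $1/x^2$, up to logarithms, than the retained ones, which are $O(\ln x/x^2)$ per unit rapidity. This gives the bound on $W-W_\infty$ in Eq.~(\ref{ra}).

\medskip\noindent$\bullet$ Locality at central rapidity

Let $x\le L$, and call a lepton central if its rapidity is more than $K\ln L$ from both beam rapidities, with $K$ large and fixed. The remaining rapidities have total width $O(\ln L)$, and their share of $W-W_\infty$ is $o(L/x^4)$.

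For central leptons both fields are shock waves, and $M$ is known to all orders~\cite{shock,bgmp}. It is the sum of two terms, related by exchange of the nuclei, of the form
\begin{equation}
\int\dd^2k\;\tilde U_1(\mathbf p-\mathbf k)\,\tilde U_2(\mathbf k+\mathbf q)\,
\frac{\mathcal N\,\sqrt{m_pm_qe^{\Delta}}}{k^2+m^2+m_pm_qe^{\Delta}} .
\label{shock}
\end{equation}
Here $\mathbf p,\mathbf q$ are the transverse momenta of the leptons, $m_p,m_q$ their transverse masses and $\Delta$ their rapidity difference. The spin matrix $\mathcal N$ is linear in $\mathbf k$ and $m$, and $\tilde U_i$ is the Fourier transform of the Coulomb phase $U_i\propto R_i^{2ia_i}$.

The last factor in Eq.~(\ref{shock}) is analytic as long as the imaginary parts of $\mathbf p,\mathbf q,\mathbf k$ stay below $m/2$. It also falls exponentially with $|\Delta|$. In position space, $M$ is therefore bilinear in $U_1$ and $U_2$, with a kernel which decays exponentially beyond the distance $1/m$.

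The sum of the two terms vanishes if either phase is constant, because a single nucleus creates no pairs. Each distant nucleus therefore costs at least one gradient of its phase, that is, a factor $1/mR_i$.

Divide the lepton states into cells of unit rapidity and area $1/m^2$. The mean number of pairs with the electron in cell $c$ and the positron in cell $c+l$ then obeys, for some $\kappa_0>0$,
\begin{equation}
w_{c,l}\lesssim\frac{e^{-\kappa_0|l|}}{(1+m^2R_1^2)(1+m^2R_2^2)} .
\label{cell}
\end{equation}

\noindent$\bullet$ The term of order $1/x^4$

By locality, the density $\rho$ of central electrons per unit rapidity and area has two overlapping expansions. Far from both nuclei $\rho=\rho_4+\rho_6+\dots$, where $\rho_k$ contains $k$ gradients and is homogeneous of degree $-k$ in the distances. Odd $k$ is excluded by rotational invariance. For $R_1\ll b$, after azimuthal averaging,
\[
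\rho=\eta_2(R_1)/b^2+\eta_4(R_1)/b^4+\dots,
\]
and similarly near nucleus 2.

Equation~(\ref{regions}) contains all of $\rho_4$ and $\eta_2$, together with their overlaps. The first terms left over come from $\rho_6$ and $\eta_4$, and they integrate to order $1/x^4$. A logarithm can arise only from their common part, which is proportional to $1/(R_i^2b^4)$ for $1/m\ll R_i\ll b$. Its integral is a single power of $\ln x$. Multiplying by the length $L-O(\ln L)$ of the central region gives the first part of Eq.~(\ref{rb}).

The term $\rho_4$ is the two-photon density. It is positive and of order $1/m^2R^4$ at distances $R\gg b+1/m$. These distances alone give $W\gtrsim L/(1+x)^2$, and Eq.~(\ref{rc}) follows.

\medskip\noindent$\bullet$ The correlation $V$

In terms of the Schatten norm, $V=\|M\|_4^4$. Let $\Pi_c$ project on cell $c$, and write $M=\sum_lM_l$ with $M_l=\sum_c\Pi_cM\Pi_{c+l}$. Each $M_l$ is an orthogonal sum of blocks, and the 4-norm of a block is at most its Hilbert--Schmidt norm. Hence
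\begin{equation}
V^{1/4}\le\sum_l\Big(\sum_cw_{c,l}^2\Big)^{1/4}.
\label{schatten}
\end{equation}
Taking whole rapidity slices as cells, each of weight $O(\ln x/x^2)$, gives the bound on $V$ in Eq.~(\ref{ra}). For $x\le L$ it also shows that the non-central slices contribute only $O(\ln^3L/x^4)$.

For the central part we use the smaller cells of Eq.~(\ref{cell}), and find
\[
V\lesssim L\int\frac{m^2\,\dd^2R}{(1+m^2R_1^2)^2(1+m^2R_2^2)^2}\lesssim\frac L{x^4}.
\]
This completes Eq.~(\ref{rb}).

\section{Exclusive Cross Sections}

\subsection{Cross Sections $\sigma_n$}

Let $\lambda_w$ be the value of $\lambda$ at which the multiplicity (\ref{W}) has fallen to $w$. It is the larger root of
\begin{equation}
\varepsilon\left(2\Lb\lambda-3\lambda^2+k_0\right)e^{-2\lambda}=w,\qquad
\varepsilon=\frac{7a_1^2a_2^2}{9\pi^2}\,e^{2C+41/21-f_1-f_2}.
\label{root}
\end{equation}
For fixed charges and every fixed $n\ge1$, as $L\to\infty$,
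\begin{equation}
\boxed{\;\sum_{k=1}^nk\,\sigma_k=\int_0^{\sqrt L}\dd w\,\frac{w^{n-1}e^{-w}}{(n-1)!}\;\sigma_>(\lambda_w)
+O\!\left(\frac1{m^2\ln L}\right).\;}
\label{main}
\end{equation}
Here $\sigma_>$ is the cubic polynomial (\ref{outer}). The case $n=1$ is the full sum $\sigma_{\rm Born}+\sigma_{\rm Coul}+\sigma_{\rm unit}$, and successive differences give the other $\sigma_n$.

To derive Eq.~(\ref{main}), put
\begin{equation}
H(W)=\sum_{k=1}^nk\,\frac{W^k}{k!}e^{-W}=W\int_W^\infty\dd w\,\frac{w^{n-1}e^{-w}}{(n-1)!}.
\label{H}
\end{equation}
We first show that $\sum_{k\le n}kP_k$ may be dropped for $x<L^{1/4}$ and replaced by $H(W_\infty)$ elsewhere.

\medskip\noindent$\bullet$ The range $x<L^{1/4}$

By Eqs.~(\ref{poisson}) and (\ref{rc}), each $P_k$ is exponentially small in $\sqrt L$. The whole disc is negligible.

\medskip\noindent$\bullet$ The range $x>L$

Since $H'$ is bounded, Eqs.~(\ref{poisson}) and (\ref{ra}) bound the error in the integrand by $L(\ln x)^p/x^4$. Its integral is $O((\ln L)^p/m^2L)$.

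\medskip\noindent$\bullet$ The range $L^{1/4}\le x\le L$

Here Eq.~(\ref{W}) gives
\[
W_\infty=\frac{2NL\ln x}{x^2}\Big[1+O\Big(\frac1{\ln L}\Big)\Big],\qquad
\frac{\dd\ln W_\infty}{\dd\ln x^2}=-1+O\Big(\frac1{\ln L}\Big).
\]
In particular $W\ge c'L\ln L/x^2$ for some $c'>0$. By Eqs.~(\ref{poisson}) and (\ref{rb}), the deviation from the Poisson law contributes at most a constant times
\[
\frac1{m^2}\int_0^\infty\dd x^2\,\frac L{x^4}\,\exp\Big(-\frac{c'L\ln L}{2x^2}\Big)=\frac2{c'm^2\ln L}.
\]

The power correction in Eq.~(\ref{rb}) can be written as
\[
W-W_\infty=\Big[\frac D{2N}+O\Big(\frac1{\ln L}\Big)\Big]\frac{W_\infty}{x^2}.
\]
Simple counting suggests that it changes the constant term. However, taking $W_\infty$ as the integration variable, its first-order effect is
\[
\frac\pi{m^2}\int\dd W_\infty\,H'(W_\infty)\Big[\frac D{2N}+O\Big(\frac1{\ln L}\Big)\Big].
\]
The term with $D$ is a total derivative. The function $H$ is exponentially small at $x=L^{1/4}$ and is $O(\ln L/L)$ at $x=L$, so this term vanishes in the limit. Since $\int_0^\infty|H'|\,\dd W$ is finite, the rest is $O(1/m^2\ln L)$. The second-order effect has a further factor $1/x^2\le L^{-1/2}$.

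\medskip\noindent$\bullet$ The remaining integral

We are left with $\int\dd^2b\,H(W_\infty)$ over $x>L^{1/4}$. We insert the integral in Eq.~(\ref{H}) and integrate over $b$ first, over the region where $W_\infty<w$.

The function $W_\infty$ decreases for $L^{1/4}\le x\le e^{L/4}$. It exceeds $\sqrt L$ at the inner end and stays below $e^{-L/4}$ beyond the outer end. For $e^{-L/4}<w<\sqrt L$ the $b$ integral is therefore $\sigma_>(\lambda_w)$, up to an inverse power of $\gamma_1\gamma_2$. The other values of $w$ have exponentially small weight and multiply a quantity of order $L^3$. This establishes Eq.~(\ref{main}).

\subsection{Unitarity Correction and Multiple Pairs}

The unitarity correction is $\sigma_{\rm unit}=\sigma_1-\sigma_T$. The known terms of $\sigma_T$ are~\cite{racah,lm01,lm09}
\begin{align*}
\frac{\sigma_T}{\sigma_0}={}&Y^3-\frac{89}{14}Y^2+\frac{370+7\pi^2}{28}Y\\
&-3\sum_{i=1,2}f_i\Big[L^2+\Big(G_i+\frac{20}{21}\Big)L\Big]+6f_1f_2L+O(1).
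\end{align*}
With Eqs.~(\ref{dgB}), (\ref{dG}) and (\ref{ks}) this is
\[
\frac{\sigma_T}{\sigma_0}=\Lb^3+6\Lb\Big(k_1-\delta^2+\frac{\pi^2}{24}-\frac{11}{196}\Big)+O(1).
\]
Let $\langle\dots\rangle$ denote the average in Eq.~(\ref{main}) for $n=1$. All growing terms of the unitarity correction are then
\begin{equation}
\frac{\sigma_{\rm unit}}{6\sigma_0}=-\Lb\Big[\langle\lambda_w^2\rangle+\frac{\pi^2}{24}-\frac{11}{196}-\delta^2\Big]
+\langle\lambda_w^3\rangle-k_0\langle\lambda_w\rangle+O(1).
\end{equation}

The averages can be expanded in the large root $u$ of
\begin{equation}
u-\ln u=\ln(\varepsilon\Lb),
\label{u}
\end{equation}
for which $u\simeq\ln L$. Differentiating Eq.~(\ref{root}) twice with respect to $\ln w$ gives
\[
4\lambda_w^2=u^2-2(u+1)\ln w+\ln^2w+O(1/u).
\]
For the weight in Eq.~(\ref{main}), $\ln w$ has mean $\psi(n)$ and variance $\psi'(n)$. Hence
\begin{equation}
\sigma_{\rm unit}=-\frac32\sigma_0\Lb\Big[(u+C)^2+2C+\frac{\pi^2}3-\frac{11}{49}-(f_1-f_2)^2+O(1/u)\Big],
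\label{unit}
\end{equation}
and, for $n\ge2$,
\begin{equation}
\sigma_n=\frac{3\sigma_0\Lb}{n(n-1)}\Big[u+1-\psi(n-1)+O(1/u)\Big].
\label{multi}
\end{equation}

At fixed charges the unitarity correction thus behaves as $-\frac32\sigma_0L\ln^2L$. All multiple-pair cross sections grow at the same rate $L\ln L$, and $\sigma_n/\sigma_2\to2/n(n-1)$ for any pair of nuclei. The familiar powers $L^2$ and $L^n$ belong to the opposite regime $a_1^2a_2^2L\ll1$.

The leading terms in Eqs.~(\ref{unit}) and (\ref{multi}) could also be extracted from the Poisson integrals of Ref.~\cite{lms}, although we have not found them stated. The subleading terms require the constants of Sec.~4.

\section{Present Colliders and Related Topics}

The expansion in Sec.~5 needs $\varepsilon\Lb\gg1$. For Pb--Pb collisions at $\gamma_i=3000$ one has $\varepsilon\Lb\approx1.7$, and Eq.~(\ref{u}) has no solution. Equations~(\ref{main}), (\ref{unit}) and (\ref{multi}) therefore give no new numbers for RHIC or the LHC. There the central disc still contributes to $\sigma_1$ and has to be integrated numerically~\cite{jhs}.

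Equations~(\ref{W}) and (\ref{outer}) do apply at these colliders. In Table~\ref{tab} the agreement is better than 2\% for $mb\ge5$. At LHC energy this region carries about 87\% of the Born cross section, and its Coulomb correction is now expressed through the constant term. A numerical value for that term requires the moment $g$, which we have not evaluated at finite charge.

The constant terms of $\sigma_{\rm Coul}$ and $\sigma_{\rm unit}$ taken separately remain open. Only their sum is determined here. Radiative corrections lie outside the external-field model and are not included.

\section{Conclusion}

Racah's formula gives the Born cross section through its constant term. Equation~(\ref{main}) does the same for the cross section to produce exactly one pair, or any fixed number of pairs, with the Coulomb and unitarity corrections included to all orders in both charges. At asymptotic energy unitarity removes the close collisions, in which both photons can be far off shell. Each nucleus then enters only through its charge, the Bethe--Maximon function and two moments of its real-photon cross section.

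\end{document}
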